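# Ferromagnetic ordering in a generalized Hubbard model: exact partially polarized ground states at weak intra-atomic interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A partially filled narrow band with correlated hopping $\tau$, inter-atomic exchange $J$ and pair hopping $Y$, all of finite range, is studied without approximations in dimensions $d\ge2$. For $\tau=0$ and $\tau=1$ all ground states are found under a condition of Stoner form, $zJ,\,zY\ge Cw$, which is uniform in the volume. The magnetization at filling $n$ is $m=\min\{n,\,2-n,\,F(U/2)\}$, where $F$ is the integrated density of states. When $m<\min\{n,2-n\}$, partial polarization coexists with a Fermi surface and with off-diagonal long-range order of singlet pairs. For other $\tau$ a sufficient condition of full polarization is obtained.

## 1 Introduction

In narrow-band ferromagnets, such as the transition-metal disulphides, the electrons that carry the current also carry the magnetic moment. The theory of such systems is still mostly approximate. Didukh [1] treated the Hubbard model with exchange $J$ and correlated hopping $\tau_2$ in the Hartree–Fock approximation. For a rectangular band of half-width $w$ he found the condition of ordering

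$$\frac{zJ+U}{2w}+\tau_2(2-n)>1 . \tag{1}$$

Later mean-field and variational studies extended this picture, including to partial polarization [2].

The rigorous results cover other situations. For one band with exchange and correlated hopping, full polarization is proved at half filling [3] and with one hole [4]. Fully polarized metals in $d\ge2$ are known for multi-band models with infinite repulsion and band gap [5], or with hopping along lines only [6]. Lieb's unsaturated ferrimagnet [7] requires half filling and unequal sublattices. Recent results on nearly flat bands [8] and on the Heisenberg model at positive temperature [9] concern insulators. Exact ground states combining ferromagnetism with triplet pairing are known [10], and coexistence with singlet pairing has been studied in mean-field theory [11].

We know of no proof of a partially polarized ferromagnet with a Fermi surface in a one-band model of finite range in $d\ge2$. Such a proof is given here, and it covers arbitrarily weak $U$. The states consist of Yang's $\eta$ pairs added to a polarized Fermi sea. They are known eigenstates of the Hubbard model [12], and in the open chain with $\tau=1$ they belong to a ground level that is degenerate in spin [13]. The new step is a lower bound showing that interactions of finite range make them the only ground states for $d\ge2$.

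## 2 The Hamiltonian

Let $\Lambda$ be the periodic hypercubic lattice of even side $L_0$ in dimension $d\ge2$. It has $V=L_0^d$ sites and contains $N_e=nV$ electrons. We consider

$$H=-t\sum_{\langle xy\rangle\sigma}\big[1-\tau(n_{x\bar\sigma}+n_{y\bar\sigma})\big]a^\dagger_{x\sigma}a_{y\sigma}+U\sum_x n_{x\uparrow}n_{x\downarrow}+\sum_{0<|x-y|\le R}\big(J\pi_{xy}+Y\tilde\pi_{xy}\big). \tag{2}$$

Sums run over ordered pairs, $\langle xy\rangle$ denotes nearest neighbours, and $|\cdot|$ is the maximum norm. We assume $L_0>2R$, so each site interacts with $z=(2R+1)^d-1$ others. The parameter $\tau$ corresponds to $\tau_2$ of [1]. The other correlated-hopping parameter of [1] only makes $t>0$ depend on $n$.

Let $\nu_x$ project on single occupation of $x$, and let $\mathbf S_x$ be the spin. The pseudospin is defined by $\eta^+_x=\zeta_xa^\dagger_{x\uparrow}a^\dagger_{x\downarrow}$ and $\eta_x^z=(n_x-1)/2$. Here $\zeta_x=(-1)^{x_1+\dots+x_d}$ for $\tau\le1/2$ and $\zeta_x=1$ for $\tau>1/2$. Then

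$$\pi_{xy}=\tfrac14\nu_x\nu_y-\mathbf S_x\cdot\mathbf S_y,\qquad \tilde\pi_{xy}=\tfrac14(1-\nu_x)(1-\nu_y)-\boldsymbol\eta_x\cdot\boldsymbol\eta_y \tag{3}$$

project on the spin singlet and the pseudospin singlet of the two sites. The model differs from that of [1] by the range $R$, by the pair hopping, and by the density terms in (3).

The band is $\epsilon(k)=-2t\sum_i\cos k_i$, with half-width $w=2dt$. Let $F(E)$ be the fraction of the Brillouin zone in which $\epsilon(k)<E$. For $d\ge2$ the density of states has at most a logarithmic singularity. Hence, on the momentum grid of any periodic box with sides at least $\lambda\ge2$, and for every $E$,

$$\text{the fraction of points with } |\epsilon(k)-E|\le 4w/\lambda\ \text{ is at most } C\lambda^{-1}\log\lambda . \tag{4}$$

## 3 Motion of singly occupied sites

For $\sigma=\pm1$ put

$$c^0_{x\sigma}=a_{x\sigma}(1-n_{x\bar\sigma}),\qquad c^2_{x\sigma}=\sigma\zeta_xa^\dagger_{x\bar\sigma}n_{x\sigma},\qquad T_{xy}=\sum_{\alpha=0,2}\sum_\sigma c^{\alpha\dagger}_{x\sigma}c^\alpha_{y\sigma}.$$

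The operator $c^\alpha_{x\sigma}$ turns the site state $\sigma$ into the state with $\alpha$ electrons. The hopping term of (2) equals

$$T_0+t\big(1-|1-2\tau|\big)\sum_{\langle xy\rangle\sigma}c^{2\dagger}_{x\sigma}c^2_{y\sigma}+H_1,\qquad T_0=-t\sum_{\langle xy\rangle}T_{xy}. \tag{5}$$

On each bond, $H_1$ has one matrix element and its conjugate, of modulus $2t|1-\tau|$. It connects the spin singlet with $2^{-1/2}(a^\dagger_{x\uparrow}a^\dagger_{x\downarrow}+a^\dagger_{y\uparrow}a^\dagger_{y\downarrow})|0\rangle$. For $\tau=0$ the latter state is the pseudospin singlet.

For a real symmetric matrix $P$ on $\Lambda$, define

$$\Gamma[P]=\sum_xP(x,x)(1-\nu_x)-\sum_{x\ne y}P(x,y)T_{xy}.$$

A tilde will denote the image under the Shiba transformation [14], $a_{x\uparrow}\to\zeta_xa_{x\uparrow}$, $a_{x\downarrow}\to a^\dagger_{x\downarrow}$. It sends $\mathbf S_x$ to $\boldsymbol\eta_x$, $\nu_x$ to $1-\nu_x$, and $T_{xy}$ to $-T_{yx}$ for $x\ne y$. Therefore $\tilde\Gamma[P]=\operatorname{Tr}P-\Gamma[P]$. Write $N_B=\sum_{x\in B}\nu_x$ and $h=\epsilon-\mu=h_+-h_-$, with $h_\pm\ge0$ the positive and negative parts. Then

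$$T_0-\mu N_\Lambda=-\operatorname{Tr}h_-+\Gamma[h_-]+\tilde\Gamma[h_+]. \tag{6}$$

The last two terms would be nonnegative for spinless fermions. Here they are not, and they must be bounded from below.

Let $o^\alpha_x$ project on the site states $\uparrow,\downarrow,\alpha$. Then $\Gamma=\Gamma^0+\Gamma^2$, where

$$\Gamma^\alpha[P]=\sum_xP(x,x)o^\alpha_x-\sum_{xy\sigma}P(x,y)c^{\alpha\dagger}_{x\sigma}c^\alpha_{y\sigma}. \tag{7}$$

The $o^\alpha_x$ commute with all $c^\alpha$. Fix their values and let $\Omega=\{x:o_x^\alpha=1\}$. The resulting subspace is the part without double occupancy of a spin-$\frac12$ Fock space on $\Omega$, with $\alpha$ as the vacuum. The $c^\alpha$ act on it as ordinary annihilation operators. So expectations of (7) can be computed with canonical fermions.

For $B\subset\Lambda$ let $S_B$ be the total spin of $B$, and put $M_B=N_B/2-S_B$. Let $Q_B$ project on $M_B>0$. If $B\subset B'$, then $Q_B$ and $Q_{B'}$ commute and $Q_B\le Q_{B'}$. Also $\pi_{xy}\le Q_B$ for $x,y\in B$, and

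$$\sum_{x\ne y\in B}\pi_{xy}=M_B(N_B-M_B+1)\ge\max\{Q_B,\ \tfrac12M_BN_B\}. \tag{8}$$

If $P$ is supported in $B$, then $\Gamma^\alpha[P]$ commutes with $N_B$ and with the spin of $B$. Writing $\|P\|_1$ for the trace norm, (7) gives

$$\|\Gamma[P]\|\le2\|P\|_1,\qquad\text{and for }P\ge0:\quad \Gamma[P]\ge\operatorname{Tr}P-2\|P\|N_B,\quad (1-Q_B)\Gamma[P]\ge0 . \tag{9}$$

The last inequality is the Pauli principle, since every multiplet with $M_B=0$ contains a state with all spins of $B$ up.

## 4 Lower bound for the kinetic energy

We prove the following statement. *For all $\delta_0\in(0,1)$ and $A>0$ there are $R_0$ and $C$ such that, if $R\ge R_0$ and $h=\pm(\epsilon-\mu)$ with $|\mu|\le(1-\delta_0)w$, then*

$$\Gamma[h_-]+\frac{Cw}{z}\sum_{0<|x-y|\le R}\pi_{xy}\ \ge\ Aw\sum_{\langle xy\rangle}\pi_{xy}+c_\Lambda Q_\Lambda\qquad\text{with }c_\Lambda>0. \tag{10}$$

We split $h_-$ into dyadic shells around the Fermi surface, as in [15]. A direct estimate gives the same error from every shell, so the sum diverges. The main step, in Section 4.3, gains a power of the scale. The argument also uses comparison of transpositions along paths [16], counting of reversed spins in boxes [17], and positivity of anticommutators of cubic fermion operators [18].

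Both sides of (10) commute with translations. It therefore suffices to take their expectations $\langle\cdot\rangle$ in a translation-invariant density matrix. In this section $2w=1$. Until Section 4.4, constants depend only on $d$, $\delta_0$ and their subscripts. Put

$$p=2d+4,\qquad\beta=\frac1{10d},\qquad\gamma=\frac{\beta}{8p+12},$$

$$q=\max_{L\le L_0}L^{-p}\langle Q_{\text{cube of side }L}\rangle,\qquad\bar\pi=\frac1z\sum_{0<|y|\le R}\langle\pi_{0y}\rangle .$$

A cube whose side would exceed $L_0$ is replaced by $\Lambda$. A *$\lambda$-box* is a rectangular box with sides in $[\lambda,2\lambda)$. For integer $\lambda$, any box with sides at least $\lambda$ can be partitioned into $\lambda$-boxes. We write $P_B=1_BP1_B$.

### 4.1 Shells and localization

Choose a smooth $g_0$ supported in $[-2,-\frac12]$ with $\sum_{j\in\mathbb Z}g_0(2^je)^2=1$ for $e<0$. Put $G(e)=|e|^{1/2}g_0(e)$. Then

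$$h_-=\sum_{\ell=1,2,4,\dots}\ell^{-1}G(\ell h)^2 .$$

Let $\varphi_{\ell x}=G(\ell h)\delta_x$ and $\kappa_\ell=\langle\Gamma[|\varphi_{\ell x}\rangle\langle\varphi_{\ell x}|]\rangle$. Then $V^{-1}\langle\Gamma[h_-]\rangle=\sum_\ell\kappa_\ell/\ell$. Integration by parts in $k$ and periodization give, for every $j$ and $\ell\le L_0$,

$$|\varphi_{\ell x}(y)|\le C_j(1+|x-y|/\ell)^{-j}. \tag{11}$$

Fix a dyadic $\ell_*>4/\delta_0$. This shell lies inside the band, so $\|\varphi_{\ell_*x}\|^2\ge c>0$ for large $L_0$. Put

$$K=\max\{\kappa_{\ell_*},0\},\qquad\Xi=K+q .$$

Let $B_0\subset\dots\subset B_j$, and let $P\ge0$ be supported in $B_j$. Then

$$\Gamma[P]\ge Q_{B_0}\Gamma[P_{B_0}]-2\sum_{k\ge1}\|P_{B_k}-P_{B_{k-1}}\|_1Q_{B_k}. \tag{12}$$

Indeed, (9) gives $\Gamma[P]\ge Q_{B_j}\Gamma[P_{B_j}]$. In $Q_{B_k}\Gamma[P_{B_k}]$ we may replace $P_{B_k}$ by $P_{B_{k-1}}$ at the cost shown in (12). By the last inequality in (9) we may then replace $Q_{B_k}$ by $Q_{B_{k-1}}$. Iteration proves (12).

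Take $B_0=\emptyset$, and let $B_k$ be the intersection of a set $b$ with the cube of side $3^k$ centred at $x$. By (11) and (12),

$$\Gamma[|1_b\varphi_{\ell x}\rangle\langle1_b\varphi_{\ell x}|]\ge-C_\ell\sum_k3^{-k(p+1)}Q_{B_k},\qquad\text{and in particular }\ \kappa_\ell\ge-C_\ell q . \tag{13}$$

### 4.2 Depleted regions and singlet probabilities

Exchange of finite range does not connect spins across a region without singly occupied sites. Such regions are controlled by the shell $\ell_*$. Let $I_b$ project on $N_b<\rho_0|b|$. We claim that, for a suitable $\rho_0>0$, every cube $B$ of side $L$ and every $\lambda$-box $b\subset B$ with $\lambda\ge L^\gamma$ satisfy

$$\langle Q_BI_b\rangle\le C\,\Xi . \tag{14}$$

For bounded $\lambda$ this follows from the definition of $q$. For large $\lambda$, let $P$ be the sum of $|\varphi_{\ell_*x}\rangle\langle\varphi_{\ell_*x}|$ over the sites $x\in b$ at distance at least $\lambda/4$ from the complement of $b$. Then $\langle\Gamma[P]\rangle\le|b|K$, $\|P\|\le2$ and $\operatorname{Tr}P_b\ge c|b|$.

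Apply (12) to the cubes of side $3^kL$ concentric with $B$. By (11), the trace norms in (12) are at most $C(3^kL)^{-p-1}$, and $\|P_B-P_b\|_1\le CL^{-p}$. Hence

$$\langle Q_B\Gamma[P_b]\rangle\le|b|K+Cq .$$

For small $\rho_0$, (9) gives $\Gamma[P_b]\ge c|b|/2$ on the range of $I_b$. On its complement we apply (13) to each term of $P_b$, which costs at most $C|b|q$. All operators in these two bounds commute with $Q_B$ and $I_b$, so (14) follows.

Next let $r_0=\lceil L^\gamma\rceil$ and $x\ne y\in B$, with distances measured inside $B$. Choose cubes $b_1,\dots,b_j\subset B$ of side $r_0$ with $x\in b_1$, $y\in b_j$ and $2\le j\le C|x-y|$. Consecutive cubes are to differ by at most one lattice step.

On two singly occupied sites, $1-2\pi_{xy}$ transposes the spins. Suppose every $b_i$ contains a singly occupied site. Then $(xy)$ is a product of transpositions acting within the sets $b_i\cup b_{i+1}$, with each set used at most twice. The triangle inequality gives

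$$\pi_{xy}\le4j\sum_iQ_{b_i\cup b_{i+1}}+Q_B\sum_iI_{b_i}.$$

By (14),

$$\langle\pi_{xy}\rangle\le C|x-y|^2r_0^p\,\Xi . \tag{15}$$

With (8) and $\gamma p\le1$, this yields $L^{-p}\langle Q_B\rangle\le C\Xi/L$.

For small cubes we use the exchange itself. Let $|x-y|\le R/2$, let $B$ be a cube of side $R$, and let $0<\rho\le\rho_0$. The identity $(xy)=(xu)(uy)(xu)$ gives, for $x,y\in B$,

$$\pi_{xy}N_B\le5\sum_{u\in B}(\pi_{xu}+\pi_{uy}),\qquad \pi_{uu}:=0 .$$

Use this where $N_B\ge\rho|B|$, and average over the translates of the pair inside $B$, of which there are at least $2^{-d}|B|$. Where $N_B<\rho|B|$, the sum of their projectors is at most $N_BQ_B\le\rho|B|Q_BI_B$. Therefore

$$\langle\pi_{xy}\rangle\le C(\bar\pi/\rho+\rho\,\Xi).$$

Now choose a large $L_1$, then a small $\rho$, and then $R\ge2L_1$. Apply the last bound and (8) to cubes with $L<L_1$, and the bound $C\Xi/L$ to the others. It follows that for every $\varepsilon>0$ and all $R\ge R_\varepsilon$,

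$$q\le C_\varepsilon\bar\pi+\varepsilon K . \tag{16}$$

### 4.3 One shell close to the Fermi surface

Let $\ell$ be large. If $L=3\lceil\ell^{1+\gamma}\rceil\le L_0$, let $B$ be a cube of side $L$. Let $P$ be the sum of $|\varphi_{\ell x}\rangle\langle\varphi_{\ell x}|$ over its central cube of side $L/3$. For the first $\ell$ violating this condition, take instead

$$B=\Lambda,\qquad L=L_0,\qquad P=\ell\sum_{\ell'\ge\ell}\ell'^{-1}G(\ell'h)^2 .$$

In both cases $L$ is comparable to $\ell^{1+\gamma}$. Also $0\le P\le2\mathcal E$, where $\mathcal E$ projects on $|h|\le2/\ell$. By (4), $\mathcal E(x,x)\le\theta:=C\ell^{-1}\log\ell$. Hence

$$P(x,x)\le2\theta,\qquad\|P\delta_x\|^2\le4\theta,\qquad\ell^2\|Ph\delta_x\|^2\le16\theta . \tag{17}$$

We shall prove, for $\alpha=0,2$,

$$\langle Q_B\Gamma^\alpha[P_B]\rangle\ge-C|B|\,\ell^{1-\beta/4}\,\Xi . \tag{18}$$

**Choice of representation.** Consider operators that commute with the $o^\alpha_x$ and with the spin of $B$. On them, the functional $\langle Q_B\cdot Q_B\rangle$ is represented by a vector $\psi$ with $\|\psi\|\le1$ in a direct sum of the Fock spaces of Section 3. We can choose $\psi$ with $S^z_B=S_B$ and without double occupancy.

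In the rest of this subsection, expectations refer to $\psi$ and the index $\alpha$ is omitted. Thus $\{c_{x\sigma},c^\dagger_{y\sigma'}\}=\delta_{xy}\delta_{\sigma\sigma'}o_x$, and $N_b=N_{b\uparrow}+N_{b\downarrow}$ counts these fermions. Put

$$s_{uy}=c_{u\downarrow}c_{y\uparrow}-c_{u\uparrow}c_{y\downarrow},\qquad\varpi=r_0^p\,\Xi,\qquad M=\langle N_{B\downarrow}\rangle=\langle M_B\rangle .$$

We have $s_{yy}\psi=0$ and $\|s_{uy}\psi\|^2=2\langle\pi_{uy}\rangle$. So (8), (14) and (15) give

$$\|s_{uy}\psi\|^2\le C|u-y|^2\varpi,\qquad\|I_b\psi\|^2\le C\varpi,\qquad M\le C|B|L^2\varpi, \tag{19}$$

for all $u,y\in B$ and all $\lambda$-boxes $b\subset B$ with $\lambda\ge r_0$.

**Two dual norms.** Let $b^\circ$ consist of the sites of a box $b$ whose neighbours all lie in $b$. On functions on $b$ put $A_b=1+\ell^2h1_{b^\circ}h$. For a vector-valued function $f$ define

$$\|f\|_{\pm,b}^2=\sum_{x,y\in b}A_b^{\pm1}(x,y)\langle f_x,f_y\rangle .$$

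If $b$ is partitioned into boxes $b'$, then $A_b\ge\bigoplus A_{b'}$. Hence $\|f\|_{-,b}^2\le\sum\|f\|^2_{-,b'}$. Since $P\le10(1+\ell^2h^2)^{-1}$, we similarly have $P_B\le10\bigoplus A_b^{-1}$ for any partition of $B$.

For a $\lambda$-box with $3\le\lambda\le\ell$, the matrix $A_b$ differs by rank at most $C\lambda^{d-1}$ from $1+\ell^2h_{\rm per}^2$. Here $h_{\rm per}$ has periodic boundary conditions on $b$. By (4) and the Pauli principle, for any vector $\xi$,

$$\|y\mapsto c_{y\sigma}\xi\|^2_{-,b}\le\operatorname{Tr}A_b^{-1}\,\|\xi\|^2\le C\lambda^{d-1}\log\ell\;\|\xi\|^2 . \tag{20}$$

**Singlets inside a box.** Define

$$Z(b)=|b|^{-2}\sum_{u\in b}\|y\mapsto s_{uy}\psi\|_{-,b}^2 .$$

We claim that every $\lambda$-box in $B$ with $r_0\le\lambda\le\ell$ satisfies

$$Z(b)\le C\lambda r_0\varpi\log\ell . \tag{21}$$

Fix a large integer $k$. For $\lambda<kr_0$, (21) follows from (19) and $A_b\ge1$. Otherwise partition $b$ into $\lfloor\lambda/k\rfloor$-boxes $b'$. Anticommutation gives

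$$s_{uy}c_{v\sigma}+s_{vy}c_{u\sigma}+s_{uv}c_{y\sigma}=0,$$

and therefore

$$N_{b'}s_{uy}=-\sum_{v\in b',\,\sigma}c^\dagger_{v\sigma}\big(c_{u\sigma}s_{vy}+c_{y\sigma}s_{uv}\big).$$

Apply this to $\psi'=(1-I_{b'})\psi$, with $y\in b'$. On $s_{uy}\psi'$ we have $N_{b'}\ge\rho_0|b'|/2$, so $N_{b'}$ can be inverted with norm at most $2/(\rho_0|b'|)$. The triangle and Schwarz inequalities then give

$$\|y\mapsto s_{uy}\psi'\|^2_{-,b'}\le\frac C{|b'|}\sum_{v\in b'}\Big(\|y\mapsto s_{vy}\psi\|^2_{-,b'}+\operatorname{Tr}A_{b'}^{-1}\,\|s_{uv}\psi\|^2\Big).$$

On the right we replaced $\psi'$ by $\psi$. This is allowed because both quadratic forms are positive and commute with $N_{b'}$. The part $I_{b'}\psi$ contributes at most $C|b'|\varpi$. Summing over $b'$ and $u$, and using (19) and (20), we get

$$Z(b)\le C_1\max_{b'}Z(b')+Ck\lambda\varpi\log\ell ,$$

where $C_1$ does not depend on $k$. For $k\ge2C_1$, induction on $\lambda$ proves (21).

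From now on $B$ is partitioned into $r$-boxes $b$, with $r=\lceil\ell^{1-\beta}\rceil$. Put

$$\mathcal Z=|B|\,rr_0\varpi\log\ell,\qquad g(N)=\frac1{\max\{N+3,\ \rho_0|b|\}},\qquad g_b=g(N_b),$$

$$\vartheta_b=\sum_{x\in b}P(x,x)o_x,\qquad X=\sum_b\langle\vartheta_bg_bN_{b\downarrow}\rangle .$$

Then $\sum_b|b|Z(b)\le C\mathcal Z$ and $0\le X\le C\theta M$. Write $P_B=\sum_i|\phi_i\rangle\langle\phi_i|$ with real $\phi_i$, and let $c_\sigma(\phi)=\sum_x\phi(x)c_{x\sigma}$. By (7),

$$\langle\Gamma^\alpha[P_B]\rangle=\sum_i\|c_\uparrow(\phi_i)^\dagger\psi\|^2-\sum_{x,y\in B}P(x,y)\langle c_{x\downarrow}\psi,c_{y\downarrow}\psi\rangle . \tag{22}$$

We show that the first term is at least $X$ and the second at most $X$, up to small errors.

**Holes with spin up.** For one $\phi=\phi_i$ put $a=c_\uparrow(\phi)$, $d_b=c_\downarrow(1_b\phi)$ and $\chi_b=\sum_{x\in b}\phi(x)^2o_x$. Define

$$E_b=\sum_{u,y\in b}\phi(y)c^\dagger_{u\downarrow}s_{uy}=N_{b\downarrow}c_\uparrow(1_b\phi)-S_b^-d_b .$$

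The canonical relations give

$$\{E_b,a^\dagger\}=\chi_bN_{b\downarrow}+d_b^\dagger d_b,$$

$$\{E_b,E_b^\dagger\}=\chi_b(N_{b\downarrow}^2+S_b^-S_b^+)+(N_b+1)d_b^\dagger d_b .$$

Since $S_b\le N_b/2$,

$$N_{b\downarrow}^2+S^-_bS^+_b\le N_{b\downarrow}(N_b+1). \tag{23}$$

Hence $\{E_b,E_b^\dagger\}\le(N_b+1)\{E_b,a^\dagger\}$. The function $g$ is nonincreasing and satisfies $g(N-1)^2(N+1)\le g(N)$. Odd operators on different boxes anticommute. So $E=\sum_bg_bE_b$ obeys

$$EE^\dagger\le\{E,E^\dagger\}\le\sum_bg_b\{E_b,a^\dagger\}.$$

Insert this into $\|a^\dagger\psi\|^2\ge2\operatorname{Re}\langle Ea^\dagger\rangle-\langle EE^\dagger\rangle$. The result is

$$\|a^\dagger\psi\|^2\ge\sum_b\langle\chi_bg_bN_{b\downarrow}\rangle-2\operatorname{Re}\sum_b\langle ag_b\psi,E_b\psi\rangle .$$

After summation over $i$, the first term becomes $X$. The last sum becomes

$$-\sum_b\sum_{u,y\in b}\big\langle c_\uparrow(P_B\delta_y)\,c_{u\downarrow}g_b\psi,\ s_{uy}\psi\big\rangle .$$

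By (17), $\|y\mapsto c_\uparrow(P_B\delta_y)\xi\|_{+,b}^2\le20\theta|b|\,\|\xi\|^2$. Use the duality of the two norms in $y$, and then the Schwarz inequality in $u$ and $b$. This gives

$$\sum_i\|c_\uparrow(\phi_i)^\dagger\psi\|^2\ge X-C(\theta M\mathcal Z)^{1/2}. \tag{24}$$

**Electrons with spin down.** For $y\in b$ we have the identity

$$c_{y\downarrow}(N_b+1)=c_{y\downarrow}N_{b\downarrow}+c_{y\uparrow}S_b^+-\sum_{u\in b}c^\dagger_{u\uparrow}s_{uy}.$$

Put $\xi_{b\downarrow}=N_{b\downarrow}g_b\psi$ and $\xi_{b\uparrow}=S^+_bg_b\psi$. Then $c_{y\downarrow}\psi=f'_y+f''_y$, where

$$f'_y=\sum_\sigma c_{y\sigma}\xi_{b\sigma},\qquad f''_y=c_{y\downarrow}\big[1-(N_b+1)g_b\big]\psi-\sum_{u\in b}c^\dagger_{u\uparrow}\,g(N_b+2)\,s_{uy}\psi .$$

The square bracket lies in $[0,1]$, and it is at most $2/(\rho_0|b|)$ outside the range of $I_b$. By (19) and (21),

$$\sum_{x,y}P(x,y)\langle f''_x,f''_y\rangle\le10\sum_b\|f''\|^2_{-,b}\le C\big(Mr^{-2d}+|B|\varpi+\mathcal Z\big)\le C\mathcal Z . \tag{25}$$

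For $f'$ we need a fact about almost commuting operators. Let $\mathcal K=(\mathcal K_{ij})$ be a positive $j_0\times j_0$ matrix of operators on a finite-dimensional space. Suppose all commutators of its entries have norm at most $\varkappa$. Then the matrix $\mathcal K^T=(\mathcal K_{ji})$ satisfies

$$\mathcal K^T\ge-(j_0^3\varkappa)^{1/2}. \tag{26}$$

To prove this, let $\mathcal R=(\mathcal K+s)^{-1}$ with $s>0$. The resolvent identity gives $\|[\mathcal R_{ki},\mathcal K_{jk}]\|\le j_0\varkappa/s^2$. Moreover,

$$\big(\mathcal R^T(\mathcal K^T+s)\big)_{ij}=\delta_{ij}+\sum_k[\mathcal R_{ki},\mathcal K_{jk}].$$

This matrix is invertible when $s^2>j_0^3\varkappa$. So the self-adjoint $\mathcal K^T$ has no eigenvalue below the bound in (26).

Take indices $j=(b,\sigma)$ and $j'=(b',\sigma')$, so that $j_0\le2(L/r)^d$. Set

$$\mathcal K_{j'j}=\sum_{x\in b,\ y\in b'}P(x,y)c_{y\sigma'}c^\dagger_{x\sigma}=\sum_ic_{\sigma'}(1_{b'}\phi_i)\,c_\sigma(1_b\phi_i)^\dagger .$$

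This matrix is positive. Up to central terms, its entries are one-body operators. By (17), their kernels have squared Hilbert–Schmidt norm at most $4\theta|B|$. The norm of a fermionic one-body operator is at most the trace norm of its kernel. Hence we may take $\varkappa=8\theta|B|$.

By anticommutation, (23) and (26),

$$\sum_{x,y}P(x,y)\langle f'_x,f'_y\rangle=\sum_j\langle\xi_j,\vartheta_b\xi_j\rangle-\sum_{j,j'}\langle\xi_j,\mathcal K_{j'j}\xi_{j'}\rangle\le X+C(j_0^3\varkappa)^{1/2}Mr^{-d}.$$

The last term is at most $C\theta M(L/r)^{5d/2}(\theta|B|)^{-1/2}$. Since $d\ge2$, we have $\theta|B|\ge\ell$. Also $(L/r)^{5d/2}\le C\ell^{3/8}$. So this term is at most $C\theta M\ell^{-1/8}$.

Combine this bound with (22), (24) and (25), using the Schwarz inequality for the cross term of $f'$ and $f''$. The quantity $X$ cancels, and

$$\langle\Gamma^\alpha[P_B]\rangle\ge-C\big(\theta M\ell^{-1/8}+(\theta M\mathcal Z)^{1/2}+\mathcal Z\big).$$

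Finally, $r_0\le C\ell^{2\gamma}$ and $\gamma(2p+3)=\beta/4$. Therefore

$$\theta M\le C|B|\,\Xi\,\ell^{1+\beta/4},\qquad\mathcal Z\le C|B|\,\Xi\,\ell^{1-3\beta/4}.$$

These bounds prove (18).

### 4.4 Summation over shells

Apply (12) to the matrix $P$ of Section 4.3, with concentric cubes of side $3^kL$. Since $L/\ell\ge c\ell^\gamma$, (11) bounds the total error by $Cq$. Then (18) gives

$$\kappa_\ell/\ell\ge-C\ell^{-\beta/4}\,\Xi .$$

At the last scale, the same bound holds for the whole remainder $\sum_{\ell'\ge\ell}\kappa_{\ell'}/\ell'$.

Use these bounds above a large fixed scale, and (13) below it. Keep the shell $\ell_*$ in the form $\kappa_{\ell_*}\ge K-Cq$. If the fixed scale is large enough,

$$V^{-1}\langle\Gamma[h_-]\rangle\ge\frac K{2\ell_*}-Cq .$$

Given $A'>0$, apply (16) with $\varepsilon=[2\ell_*(C+A')]^{-1}$. For large $R$ the right side is then at least $A'q-C_{A'}\bar\pi$. Now $q\ge2^{-p}\langle\pi_{xy}\rangle$ for nearest neighbours, and $q\ge L_0^{-p}\langle Q_\Lambda\rangle$. A large $A'$ therefore gives (10).

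## 5 Ferromagnetic ordering at weak intra-atomic interaction

Let $\tau=0$ or $\tau=1$. Then the middle term of (5) vanishes, and

$$H_1\ge-t\sum_{\langle xy\rangle}(\pi_{xy}+\tilde\pi_{xy}).$$

Fix $\delta\in(0,\frac12)$ and suppose that

$$m:=\min\{n,\ 2-n,\ F(U/2)\}\in[\delta,1-\delta]. \tag{27}$$

Choose $\mu_0$ with $F(-\mu_0)=\delta/2$. Insert (10), with $A=1$, and its Shiba image into (6). If $R$ is large and

$$zJ\ge Cw,\qquad zY\ge Cw, \tag{28}$$

then, for every $|\mu|\le\mu_0$,

$$H\ge H'\ge\mu N_\Lambda-\operatorname{Tr}(\epsilon-\mu)_-+\tfrac U2(N_e-N_\Lambda)+c_\Lambda(Q_\Lambda+\tilde Q_\Lambda). \tag{29}$$

Here $H'$ is $H$ with $H_1$ replaced by its lower bound. Since $H'$ commutes with $N_\Lambda$, we can optimize $\mu$ separately in each sector $N_\Lambda=\nu$.

Order the levels as $\epsilon_1\le\epsilon_2\le\cdots$, and put

$$E_0(\nu)=\sum_{i\le\nu}\epsilon_i,\qquad\hat E(\nu)=\max_{|\mu|\le\mu_0}\big[\mu\nu-\operatorname{Tr}(\epsilon-\mu)_-\big].$$

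Then $\hat E\le E_0$, with equality when $|\epsilon_\nu|\le\mu_0$. The increment $\hat E(\nu)-\hat E(\nu-1)$ is $\epsilon_\nu$ truncated to $[-\mu_0,\mu_0]$. The admissible values of $\nu$ are

$$0\le\nu\le\min\{N_e,\ 2V-N_e\},\qquad\nu\equiv N_e \pmod 2 .$$

Consider $\hat E(\nu)-U\nu/2$ for large $L_0$. If $\nu=0$ or $\epsilon_\nu<-\mu_0$, then (27) shows that $\nu+2$ is admissible and gives a smaller value. If $\epsilon_\nu>\mu_0$, then $\min\{n,2-n\}>1-\delta$. This forces $F(U/2)\le1-\delta$, and $\nu-2$ gives a smaller value. So $\hat E=E_0$ at every minimizer, and (29) implies

$$H\ge E_g+c_\Lambda(Q_\Lambda+\tilde Q_\Lambda),\qquad E_g=\min_{\nu\ \text{admissible}}\big[E_0(\nu)+\tfrac U2(N_e-\nu)\big]. \tag{30}$$

The common kernel of $Q_\Lambda$ and $\tilde Q_\Lambda$ is generated by the total operators $S^-$ and $\eta^+$ from states containing only up-spin electrons. On this kernel $H_1$ and all the projectors (3) vanish. Also $T_0$ commutes with $S^-$ and $\eta^+$, and it acts on up-spin states as free hopping. Hence the energy $E_g$ is attained, and we have proved the following result.

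**Theorem.** *Let $d\ge2$ and $\delta\in(0,\frac12)$. There are constants $R_0$ and $C$, depending only on $d$ and $\delta$, with the following property. Let $\tau\in\{0,1\}$, $R\ge R_0$ and $L_0>2R$, and assume (27) and (28). Then the ground states of (2) are exactly the linear combinations of*

$$(S^-)^j(\eta^+)^{(N_e-\nu)/2}\prod_{k\in\mathcal F}a^\dagger_{k\uparrow}|0\rangle,\qquad0\le j\le\nu, \tag{31}$$

*where $\nu$ is a minimizer in (30) and $\mathcal F$ is a set of $\nu$ lowest levels.*

The states (31) have total spin $S=\nu/2$. The increments $\epsilon_\nu-U/2$ change sign at $\nu/V\approx F(U/2)$. Thus, in the thermodynamic limit,

$$\frac{2S}V\to m=\min\{n,\ 2-n,\ F(U/2)\}. \tag{32}$$

Their pseudospin is $(V-\nu)/2$. With $D=(N_e-\nu)/2$, this gives $\langle\eta^+\eta^-\rangle=D(V-\nu-D+1)$. Therefore

$$\frac1{V^2}\sum_{x,y}\zeta_x\zeta_y\langle a^\dagger_{x\uparrow}a^\dagger_{x\downarrow}a_{y\downarrow}a_{y\uparrow}\rangle\to\frac{(n-m)(2-n-m)}4 . \tag{33}$$

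This limit is positive precisely when the polarization is partial.

In momentum space, $\eta^+=\sum_ka^\dagger_{k\uparrow}a^\dagger_{k_0-k,\downarrow}$, where $k_0=(\pi,\dots,\pi)$ for $\tau=0$ and $k_0=0$ for $\tau=1$. For $j=0$ the pairs occupy the modes $k\notin\mathcal F$, each with probability

$$\frac D{V-\nu}\to f=\frac{n-m}{2(1-m)}.$$

The momentum distributions of up and down electrons thus have jumps $1-f$ and $f$. Changing $\mathcal F$ near the Fermi surface gives exact excitations without a gap.

For arbitrary $\tau$ the same argument gives a condition of full polarization. Let $\hat D=\sum_xn_{x\uparrow}n_{x\downarrow}$. Each bond operator in the middle term of (5) has norm one before multiplication by its coefficient, and it requires a doubly occupied site on the bond. So that term is at least $-w\,\big|1-|1-2\tau|\big|\,\hat D$. The Schwarz inequality gives

$$H_1\ge-\tfrac12\delta w\hat D-C_{\delta,\tau}\,w\sum_{\langle xy\rangle}\pi_{xy}.$$

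Take a larger $A$ in (10). Then (29) holds with $U$ lowered by the two coefficients of $\hat D$. Suppose $n\in[\delta,1-\delta]$ and

$$U\ge2F^{-1}(n)+w\,\big|1-|1-2\tau|\big|+\delta w . \tag{34}$$

Then the only minimizer is $\nu=N_e$, and polarized Fermi seas attain the bound. Hence, under (28) and (34), the ground states are the fully polarized Fermi seas and their spin rotations. Here $R_0$ and $C$ depend also on $\tau$.

## 6 Discussion and Conclusions

Condition (28) has the form of the exchange part of (1). Only $zJ$ and $zY$ are compared with the band width, so each individual coupling may be arbitrarily weak if $R$ is large.

At least at $\tau=U=0$ and $n=1$, this form is necessary up to the constant. There $E_g$ is asymptotic to $E_0(V/2)$, while the unpolarized Fermi sea has energy at most $2E_0(V/2)+z\max\{J,Y\}V$. So the states (31) fail to be ground states when $z\max\{J,Y\}$ is below a fixed multiple of $w$.

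No strong intra-atomic repulsion is needed. At $U=0$, formula (32) gives $m=1/2$ for all $1/2\le n\le3/2$. At half filling, $m=F(U/2)$ grows continuously from $0$ to $1$ as $U$ passes from $-2w$ to $2w$, with constants in (28) uniform on closed subintervals. Correlated hopping with $\tau=1$ leaves this magnetization unchanged and turns the staggered condensate into a uniform one.

Two extensions follow directly from (29).

- Adding any nonnegative combination of the projectors (3) leaves the ground states unchanged. In particular, the couplings may be disordered above the threshold (28).
- A field term $-\mathcal BS^z$ with $\mathcal B>0$ is at least $-\mathcal BN_\Lambda/2$, with equality on the states (31) with $j=0$. It therefore replaces $U$ by $U+\mathcal B$ in (27) and (32). In the partially polarized region the longitudinal susceptibility is $\frac12F'(U/2)$.

The result has limitations. The constants $R_0$ and $C$ are not evaluated, and the proof does not reach the nearest-neighbour Hamiltonian of [1]. It uses the density terms in (3), which contain products of up to four occupation numbers. Partial polarization is proved only for $\tau=0$ and $\tau=1$, where the pseudospin symmetry holds. That symmetry makes the energy linear in $n$ in the partially polarized region, as in the chain of [13]. The Curie temperature is not determined here.

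In conclusion, exchange and pair hopping of finite range produce a partially polarized itinerant ferromagnet in a single dispersive band in every dimension $d\ge2$. Its magnetization, Fermi surface and pair condensate are given exactly by (31)–(33).
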